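\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{framed}
\usepackage[font=small]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rr}{\textcircled{r}}

\title{Deterministic Low-Diameter Clustering\\ by Raising Head Starts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Rozho\v{n} \rr\ Haeupler \rr\ Grunau: in $O(\log^6 n)$ deterministic \congest\ rounds, at least half of the nodes of any graph can be placed in non-adjacent clusters of strong diameter $O(\log^3 n)$.

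\smallskip
Our clusters are Voronoi cells with head starts, and the algorithm repeats two rules. Centers raise their head starts on a schedule read off their identifiers, and a cell that gains only a few nodes deletes them. No trees are maintained, and the diameter bound follows by counting the steps.
\end{abstract}

\section{Introduction}

This paper is about the deterministic distributed construction of \emph{low-diameter clusterings}. The task is to delete at most half of the nodes of a graph so that every remaining connected component has small diameter. Repeating this on the deleted nodes gives a network decomposition~\cite{AGLP89}, which is the standard tool for solving problems such as maximal independent set and $(\Delta+1)$-coloring without randomness. See~\cite{Roz24} for a survey.

Rozho\v{n} and Ghaffari~\cite{RG20} found the first deterministic construction with polylogarithmic round complexity. It bounds only the \emph{weak} diameter: the short paths between the nodes of a cluster may run outside the cluster. Clusters of small \emph{strong} diameter, which contain these paths, were first obtained with small messages by reductions to the weak version~\cite{CG21,REGH22}. Rozho\v{n} \rr\ Haeupler \rr\ Grunau~\cite{RHG23} then gave a direct algorithm, to our knowledge the simplest one so far. It maintains a spanning tree in every cluster and moves whole subtrees from one cluster to another. The main part of its analysis shows that these moves keep the trees shallow.

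We show that both the tree operations and their analysis can be dropped. The state of our algorithm is a single number at each surviving node, its \emph{head start}. The clusters are the Voronoi cells that these numbers define, as in the randomized algorithm of Miller, Peng, and Xu~\cite{MPX13}. However the numbers are chosen, each cell is connected and its radius is at most the head start of its center. Our algorithm has $O(\log^3 n)$ steps and adds at most $2$ to a head start in each, so the diameter is $O(\log^3 n)$.

\subsection{Preliminaries: The Model and Low-Diameter Clusterings}

\paragraph{The model.}
In the \congest\ model~\cite{Pel00}, the $n$ nodes of an undirected, unweighted graph $G$ compute in synchronous rounds. In one round, $O(\log n)$ bits can cross every edge in each direction. The \local\ model is the same without the limit on message size. Every node $v$ has a unique identifier $\id(v)\in\{0,\dots,2^b-1\}$, where $1\le b=O(\log n)$. In particular, $n\le 2^b$. A node initially knows its own identifier and $b$, and must eventually know its own part of the output.

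\paragraph{Clusterings.}
We write $d_H$ for the distance in a graph $H$, and $G[C]$ for the subgraph that a node set $C$ induces in $G$.

\begin{definition}[Low-Diameter Clustering]
A \emph{low-diameter clustering with diameter $D$} is a family of disjoint node sets, called clusters, such that no edge of $G$ joins two different clusters and $G[C]$ has diameter at most $D$ for each cluster $C$.
\end{definition}

\begin{definition}[Network Decomposition]
A \emph{network decomposition with $k$ colors and diameter $D$} consists of $k$ low-diameter clusterings with diameter $D$ that together contain every node exactly once.
\end{definition}

\subsection{Comparison with Previous Work}

Table~\ref{tab:previous} lists deterministic \congest\ algorithms that cluster half of the nodes in polylogarithmic time.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
Paper & Diameter & Strong? & Rounds & Relies on\\
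\hline\hline
\cite{RG20} & $O(\log^3 n)$ & no & $O(\log^7 n)$ & Steiner trees\\
\cite{GGR21} & $O(\log^2 n)$ & no & $O(\log^4 n)$ & Steiner trees\\
\cite{CG21} & $O(\log^3 n)$ & yes & $O(\log^7 n)$ & weak-diameter clustering\\
\cite{CG21} & $O(\log^2 n)$ & yes & $O(\log^{10} n)$ & weak-diameter clustering\\
\cite{REGH22} & $O(\log^2 n)$ & yes & $O(\log^4 n)$ & weak-diameter clustering\\
\cite{GGHIR23} & $O(\log n\log\log\log n)$ & yes & $\widetilde O(\log^2 n)$ & local derandomization\\
\cite{RHG23} & $O(\log^3 n)$ & yes & $O(\log^6 n)$ & moving subtrees\\
\hline
this paper & $O(\log^3 n)$ & yes & $O(\log^6 n)$ & Voronoi cells\\
\hline
\end{tabular}
\caption{Deterministic low-diameter clustering in \congest. The notation $\widetilde O$ hides powers of $\log\log n$.}
\label{tab:previous}
\end{table}

The algorithms of \cite{REGH22,GGHIR23} have better bounds than ours, as does that of \cite{GG24} in the \local\ model, but their proofs are much longer. Our contribution is a simpler proof of the following theorem, with its bounds unchanged.

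\begin{theorem}[\cite{RHG23}]\label{thm:main}
A low-diameter clustering with diameter $O(\log^3 n)$ that contains at least $n/2$ nodes can be computed deterministically in $O(\log^6 n)$ \congest\ rounds.
\end{theorem}

If we run the algorithm $\lfloor\log_2 n\rfloor+1$ times, each time on the subgraph induced by the nodes not yet clustered, then no node is left over.

\begin{corollary}[\cite{RHG23}]
A network decomposition with $O(\log n)$ colors and diameter $O(\log^3 n)$ can be computed deterministically in $O(\log^7 n)$ \congest\ rounds.
\end{corollary}

\paragraph{Ideas taken from earlier work.}
Like \cite{RHG23}, we follow the outline of \cite{RG20}. There is one phase per identifier bit, and this bit colors the clusters red or blue. A red cluster takes nodes from blue clusters for as long as it grows quickly, and deletes its last batch when the growth slows down. The counting in Claim~\ref{cl:phase} is that of \cite{RG20}.

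Cells with head starts and their basic property, Claim~\ref{cl:path}, come from \cite{MPX13}, and were applied to randomized network decomposition in \cite{EN16}. Head starts are computed deterministically in \cite{REGH22,GGHIR23,GG24}. Of these, \cite{REGH22} is the closest to us, since it also separates red centers from blue centers. To do so it aggregates information globally, and it calls the algorithm of \cite{GGR21} to make this aggregation fast.

\paragraph{Comparison of our algorithm with \cite{RHG23}.}
A phase of \cite{RHG23} builds a breadth-first forest from a set of terminals and then edits it step by step. In a step, the topmost blue nodes with a red neighbor are identified. Each of them measures its subtree and proposes to one red tree, and the subtree is then attached to that tree or deleted. The result need not be a breadth-first forest. An induction over the steps therefore compares the depth of every node with its depth at the start of the phase, and a ruling-set invariant carries the bound to the next phase.

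In our algorithm, the red centers add $2$ to their head starts, and the definition of the cells determines which nodes move and where they go. The new observation is that the increments need not be chosen: \emph{every} red center raises its head start in \emph{every} step, even after its cell has stopped growing. Red cells then never take nodes from each other. A cell that has stopped is surrounded by red and deleted nodes, so raising its head start does no harm.

This removes the evolving forest, the proposals, the induction on depths, and the ruling-set invariant. What we must check instead is how one step affects the cells, and this takes a few lines (Claim~\ref{cl:step}). Trees appear only in the implementation, as a way to count the nodes of a cell. The proof below uses no outside results.

\section{Clustering Algorithm}

We prove Theorem~\ref{thm:main} in the following explicit form.

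\begin{theorem}[Clustering Theorem]\label{thm:precise}
Let $G$ be an $n$-node graph with unique $b$-bit identifiers. In $O(b^6)$ rounds with $O(b)$-bit messages, one can deterministically compute a low-diameter clustering of $G$ with diameter $8b^3$ that contains at least $n/2$ nodes.
\end{theorem}

The algorithm maintains the subgraph $H$ induced by the nodes not yet deleted, and a \emph{head start} $h(v)\ge 0$ for each node $v$ of $H$. Initially,
\[
H=G \qquad\text{and}\qquad h(v)=\id(v)/2^b\in[0,1).
\]
Head starts only increase, and only by integers, so their fractional parts remain distinct. From now on, $d$ stands for $d_H$.

\begin{definition}[Cells]
For nodes $c,v$ of $H$, the \emph{offer} of $c$ to $v$ is $h(c)-d(c,v)$. The \emph{owner} of $v$ is the node, possibly $v$ itself, that makes the highest offer to $v$. A \emph{center} is a node that owns at least one node, and its \emph{cell} is the set of nodes it owns.
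\end{definition}

Offers from other components of $H$ are $-\infty$. The finite offers to $v$ have distinct fractional parts, so the owner is unique and the cells partition $H$. Owners and cells always refer to the current $H$ and $h$. At the start, every node owns itself.

The algorithm runs phases $i=1,\dots,b$ and outputs the final cells.

\subsection{Outline of One Phase}

During phase $i$, we call a center \emph{red} if the $i$-th bit of its identifier is $1$, and \emph{blue} otherwise. A cell and all its nodes have the color of the cell's center. The phase consists of $2b^2$ repetitions of the following step.

\begin{framed}
\noindent\textbf{Raise.} Every red center adds $2$ to its head start.

\medskip
\noindent\textbf{Prune.} Every red cell that has just grown by a factor less than $1+\frac1{2b}$ \emph{stalls}: the nodes that it gained in this Raise, if any, are deleted from $H$.
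\end{framed}

\noindent This is the whole algorithm. Figure~\ref{fig:raise} shows the effect of a Raise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.45cm]
\draw (0,-1) -- (9,-1);
\draw[gray,dotted] (5,-1) -- (5,1.75);
\foreach \x in {0,...,4} {\fill[red] (\x,-1) circle (2.5pt);}
\foreach \x in {5,...,9} {\fill[blue] (\x,-1) circle (2.5pt);}
\draw[red,thick] (0,0.75) -- (2,2.75) -- (4.75,0);
\draw[red,thick,dashed] (0,2.75) -- (2,4.75) -- (6.75,0);
\draw[blue,thick] (4.75,0) -- (7,2.25) -- (9,0.25);
\draw[->] (2,2.95) -- (2,4.5);
\node[right] at (2,3.4) {\small $+2$};
\node at (2,-1.8) {$r$};
\node at (4,-1.8) {$u$};
\node at (5,-1.8) {$v$};
\node at (7,-1.8) {$c$};
\end{tikzpicture}
\caption{The offers of a red center $r$ and a blue center $c$ along a path. After the Raise (dashed), $r$ outbids $c$ at the blue neighbor $v$ of its cell.}
\label{fig:raise}
\end{figure}

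\subsection{Analysis}

The first claim holds for any $H$ and any nonnegative head starts with distinct fractional parts.

\begin{claim}[Path Claim]\label{cl:path}
If $c$ owns $v$, then $d(c,v)\le h(c)$, and $c$ owns every node on every shortest path from $c$ to $v$. In particular, each cell is connected and contains its center.
\end{claim}

\begin{proof}
Comparing the offers of $c$ and of $v$ to $v$ gives $h(c)-d(c,v)\ge h(v)\ge0$. Now walk from $v$ to $c$ along a shortest path. With each edge, the offer of $c$ rises by exactly $1$ and every other offer rises by at most $1$. So the offer of $c$ remains the highest.
\end{proof}

\begin{claim}[Step Claim]\label{cl:step}
In every step, the following hold.
\begin{enumerate}
\item[(a)] Raise changes owners only by moving blue nodes into existing red cells, and it moves every blue node that has a red neighbor.
\item[(b)] Prune does not change the owner of any surviving node.
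\end{enumerate}
\end{claim}

\begin{proof}
(a) The offers of all red centers rise by $2$, and no other offer changes. Hence red nodes keep their owners, and only red centers gain nodes. Suppose that $v$ has the blue owner $c$ and its neighbor $u$ has the red owner $r$. With the head starts from before the Raise,
\[
h(r)+2-d(r,v)\;\ge\; h(r)-d(r,u)+1\;>\;h(c)-d(c,u)+1\;\ge\; h(c)-d(c,v).
\]
So after the Raise, $r$ outbids $c$ at $v$, and $v$ moves.

(b) What remains of a cell after Prune is either the entire cell as it was before the Raise, if it stalled, or the entire cell as it was after the Raise, if it did not. Raise does not change distances. In both cases, then, Claim~\ref{cl:path} shows that the remaining set contains a shortest path from the center to each of its nodes. Every surviving node thus still gets the same offer from its owner, and deleting nodes cannot increase any other offer.
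\end{proof}

In particular, no new centers ever appear. Moreover, a node that is red at the start of a step survives and stays in its cell for the rest of the phase.

\begin{claim}[Phase Claim]\label{cl:phase}
A phase deletes at most $n/(2b)$ nodes, and at its end no red node has a blue neighbor.
\end{claim}

\begin{proof}
Fix a red cell. It stalls in some step, since otherwise its size would reach
\[
\Bigl(1+\frac1{2b}\Bigr)^{2b^2}>2^b\ge n .
\]
Consider the first such step, and let $C$ be the cell at the start of that step. The cell deletes fewer than $|C|/(2b)$ nodes and is then equal to $C$ again. By Claim~\ref{cl:step}, every blue neighbor of $C$ has turned red or has been deleted. So all remaining neighbors of $C$ outside $C$ lie in other red cells, where they stay for the rest of the phase. Since cells are connected, our cell gains no node in any later Raise of this phase.

The cell therefore ends the phase as $C$, has no blue neighbor, and has deleted fewer than $|C|/(2b)$ nodes in total. The final red cells are disjoint, so these bounds sum to at most $n/(2b)$.
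\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
\emph{Size.} By Claim~\ref{cl:phase}, the $b$ phases delete at most $n/2$ nodes. Every other node is in a final cell.

\smallskip
\emph{Diameter.} There are $2b^3$ steps, so all head starts stay below $R+1$, where $R=4b^3$. By Claim~\ref{cl:path}, every node is at all times joined to its owner by a path of length at most $R$ inside its cell. Each cell thus has diameter at most $2R=8b^3$.

\smallskip
\emph{Separation.} Take two final centers, and let $i$ be a bit in which their identifiers differ. Both were centers at the end of phase $i$, one red and one blue. By Claim~\ref{cl:phase}, they were then in different components of $H$, and later deletions preserve this. As cells are connected and $H$ is an induced subgraph of $G$, their final cells are not adjacent in $G$.

\smallskip
\emph{Rounds.} We implement a step in $O(R)$ rounds, given that every node knows its owner at the start of the step. This tells a node whether it is a red center, so Raise needs no communication. To find the new owners, each node $v$ of $H$ sets $x(v)=h(v)$, and all nodes perform $R$ rounds of the update
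\[
x(v)\leftarrow\max\bigl(\{x(v)\}\cup\{x(u)-1 : uv\in E(H)\}\bigr).
\]
After $k$ rounds, $x(v)$ is the highest offer to $v$ from within distance $k$. After $R$ rounds it is therefore the offer of the owner, and its fractional part gives the owner's identifier. All values are multiples of $2^{-b}$ in $[0,R+1)$ and fit into $O(b)$ bits.

Next, each non-center $v$ picks as its parent a neighbor $u$ with $x(u)=x(v)+1$. Such a neighbor exists by Claim~\ref{cl:path}, and any such neighbor has the same owner and is one hop closer to it. This gives a spanning tree of depth at most $R$ in every cell. By summing along the tree, each red center counts the old and the new nodes of its cell, and it then broadcasts whether the cell stalls. By Claim~\ref{cl:step}(b), the surviving nodes know their owners for the next step. In total, the algorithm takes $2b^3\cdot O(R)=O(b^6)$ rounds.
\end{proof}

\end{document}
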